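\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SDP}{\mathrm{SDP}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cm}[thm]{Claim}

\title{The Integrality Gaps of the Ordering Relaxations\\ for Linear Arrangement and Single-Row Layout}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the worst-case quality of the semidefinite relaxation of ordering problems introduced by Anjos, Kennings, and Vannelli. For minimum linear arrangement its integrality gap is $\Theta(\sqrt n)$, and the lower bound holds on graphs of maximum degree three. For single-row facility layout the gap is $n/(\log n)^{2+o(1)}$. The lower bounds come from one formula, which turns any configuration of distinct points in Euclidean space into a feasible solution. The same formula handles the other standard relaxations of linear arrangement. The betweenness linear program has gap $\Theta(\log n)$. The semidefinite program with all triangle inequalities and Lov\'asz--Schrijver cuts inherits every gap of the Goemans--Linial relaxation of uniform sparsest cut. Together with known bounds, this shows that its gap is $(\log n)^{1/2+o(1)}$ for infinitely many $n$.
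\end{abstract}

\section{Introduction}

Minimum linear arrangement (MinLA) is a basic problem in graph layout. Its input is a set $V$ of $n$ objects with weights $w_{ij}=w_{ji}\ge0$, and the goal is a bijection $\pi:V\to\{1,\dots,n\}$ that minimizes $\sum_{i<j}w_{ij}|\pi(i)-\pi(j)|$. A graph is treated as an instance with $0/1$ weights. In the more general single-row facility layout problem (SRFLP) \cite{Sim69}, object $i$ also has a length $\ell_i>0$. The objects are placed side by side on a line, and distances are measured between their centers. MinLA is the case of unit lengths, and it is NP-hard \cite{GJS76}.

Approximation algorithms for MinLA use \emph{spreading metrics}. Rao and Richa \cite{RR04} show that the linear program of this type has integrality gap $O(\log n)$. Charikar, Hajiaghayi, Karloff, and Rao \cite{CHKR10} and Feige and Lee \cite{FL07} show that its semidefinite version has gap $O(\sqrt{\log n}\log\log n)$. Devanur, Khot, Saket, and Vishnoi \cite{DKSV06} prove a lower bound of $\Omega(\log\log n)$ for the latter.

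Exact solvers use different relaxations, whose variables describe the relative order of the objects. Anjos, Kennings, and Vannelli \cite{AKV05} introduced a semidefinite program (SDP) of this kind for the SRFLP, and Buchheim, Wiegele, and Zheng \cite{BWZ10} developed it for general quadratic ordering problems. It has since been strengthened with triangle inequalities \cite{AV08}, Lov\'asz--Schrijver cuts \cite{HR13}, and inequalities on four objects \cite{GPW23}. These programs can now be solved for hundreds of objects \cite{BSW25}. Amaral \cite{Ama09} and Caprara et al.\ \cite{Cap11} instead use linear programs in betweenness variables. All of these relaxations have been evaluated by computation. To our knowledge, the order of growth of the integrality gap was not known for any of them.

Our main result is that the basic SDP has gap $\Theta(\sqrt n)$ for MinLA. The table collects this and our other results.
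\begin{center}
\begin{tabular}{llll}
Relaxation & Problem & Lower bound & Upper bound\\ \hline
basic SDP & MinLA & $\Omega(\sqrt n)$ & $7\sqrt n$\\
basic SDP & SRFLP & $\Omega(n/\log^2n)$ & $O(n\log\log n/\log^2n)$\\
betweenness LP & MinLA & $\Omega(\log n)$ & $O(\log n)$\\
strengthened SDP & MinLA & $\Omega(\sqrt{\log n}/(\log\log n)^3)$ & $O(\sqrt{\log n}\log\log n)$
\end{tabular}
\end{center}
The last two upper bounds follow from a short comparison with \cite{RR04,CHKR10,FL07}. The last lower bound holds for infinitely many $n$, and combines a reduction proved here with a recent sparsest cut construction \cite{OAI26}. It also applies to the semidefinite spreading metric relaxation, for which it improves the bound of \cite{DKSV06}.

Section \ref{sec:sdp} defines the SDP. Section \ref{sec:main} gives our formula for feasible solutions and proves the main result. Section \ref{sec:cors} applies the formula to other instances and relaxations, and Section \ref{sec:srflp} treats arbitrary lengths.

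Several ingredients have precedents. Gutekunst and Williamson \cite{GW18} bound the gap of an SDP for the traveling salesman problem by restricting it to a parametrized family of matrices whose semidefiniteness can be checked in closed form. We also use this technique, with a family parametrized by point configurations. The betweenness values of our solutions are, up to scaling, the Steinhaus (or biotope) transform of a distance; see Deza and Laurent \cite{DL97}. Our rounding for MinLA is the random projection of Blum, Konjevod, Ravi, and Vempala \cite{BKRV00}.

\section{A Semidefinite Programming Relaxation of Ordering Problems}\label{sec:sdp}

\subsection{Notation and Preliminaries}

We write $\ell(S)=\sum_{i\in S}\ell_i$. For an instance $I$, $\OPT(I)$ is the minimum cost of an ordering and $\SDP(I)$ is the value of the relaxation defined below. The \emph{integrality gap} of a relaxation is the supremum of the ratio of $\OPT(I)$ to the relaxation's value, over instances with $n$ objects and some positive weight.

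A \emph{prefix} of an ordering is an initial segment of it. The MinLA cost of an ordering is the sum, over its prefixes, of the weight of the pairs that the prefix separates.

By Bollob\'as \cite{Bol88}, there is a constant $h>0$ such that for every large even $N$ there is a simple cubic graph $H_N$ on $N$ vertices in which each set $S$ of at most $N/2$ vertices has at least $h|S|$ outgoing edges.

\subsection{Facts about the SDP}

Encode an ordering by setting $y_{ij}=1$ if $i$ precedes $j$ and $y_{ij}=-1$ otherwise. Then $k$ lies between $i$ and $j$ exactly when $y_{ik}y_{jk}=-1$. The SDP replaces $yy^T$ by a symmetric matrix $X$, indexed by ordered pairs of distinct objects, with $X_{ji,kl}=-X_{ij,kl}$. Put
\begin{equation}\label{eq:bd}
b^k_{ij}=\frac{1-X_{ik,jk}}2,\qquad d_{ij}=\frac{\ell_i+\ell_j}2+\sum_{k\ne i,j}\ell_k\,b^k_{ij}.
\end{equation}
The relaxation of \cite{AKV05}, which we call \emph{the SDP}, is
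\begin{equation}\label{eq:sdp}
\begin{array}{lll}
\min & \sum_{i<j}w_{ij}d_{ij}\\
\text{subject to} & b^k_{ij}+b^j_{ik}+b^i_{jk}=1, & i,j,k\text{ distinct},\\
& X_{ij,ij}=1, & i\ne j,\\
& X\succeq0.
\end{array}
\end{equation}
The first constraints are the \emph{3-cycle equations}, usually written $X_{ij,jk}-X_{ij,ik}-X_{ik,jk}=-1$. They say that one of any three objects lies between the other two. For every ordering, $X=yy^T$ is feasible and $d_{ij}$ is the distance between the centers of $i$ and $j$. Note that $0\le b^k_{ij}\le1$ in every feasible solution.

Our upper bounds use two properties of feasible solutions.

\begin{lm}\label{lm:geom}
Let $X$ be feasible for \eqref{eq:sdp}.
\begin{enumerate}
\item[(a)] There are points $\phi_i$ in Euclidean space with $\|\phi_i-\phi_j\|^2=d_{ij}$ for all $i\ne j$.
\item[(b)] If $|S|\ge2$ and the points $\phi_i$, $i\in S$, lie in a ball of radius $t$, then $\ell(S)\le12t^2$.
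\end{enumerate}
\end{lm}

\begin{proof}
Write $X$ as the Gram matrix of unit vectors $v_{ij}$, and let each $v_{kk}$ be a unit vector orthogonal to all of them. Set $\phi_i=\bigoplus_k\frac12\sqrt{\ell_k}\,v_{ik}$. Block $k$ contributes $\ell_kb^k_{ij}$ to $\|\phi_i-\phi_j\|^2$ if $k\notin\{i,j\}$, and $\ell_k/2$ otherwise. This proves (a).

For (b), let all indices range over $S$. The 3-cycle equations give
\[
\sum_{i<j}\ell_i\ell_jd_{ij}\ge\sum_{i<j}\ell_i\ell_j\frac{\ell_i+\ell_j}2+\sum_{i<j<k}\ell_i\ell_j\ell_k
=\frac{\ell(S)^3-\sum_i\ell_i^3}6\ge\frac{\ell(S)}3\sum_{i<j}\ell_i\ell_j,
\]
where the last step uses $\ell_i\le\ell(S)$. So some pair has $\ell(S)/3\le d_{ij}\le4t^2$.
\end{proof}

\section{The Square-Root Integrality Gap}\label{sec:main}

Our instances are subdivided expanders. Given a large $n$, let $N$ be the largest even integer with $n_0:=N(3N-1)/2\le n$. Then $N^2\le n_0\le n\le2N^2$. Replace every edge of $H_N$ by a path with $N$ edges, which gives a graph on $n_0$ vertices. Add $n-n_0$ isolated vertices and call the result $G_n$. We refer to the vertices of $H_N$ as \emph{branch vertices}.

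\begin{thm}\label{thm:main}
Every MinLA instance $I$ with $n$ objects satisfies $\OPT(I)\le7\sqrt n\,\SDP(I)$. Moreover,
\[
\OPT(G_n)=\Omega(\sqrt n)\,\SDP(G_n).
\]
\end{thm}

\begin{cor}
The integrality gap of the SDP for MinLA is $\Theta(\sqrt n)$, even on graphs of maximum degree three.
\end{cor}

Most of the work is in finding cheap feasible solutions. The difficulty is to satisfy all $\binom n3$ equations exactly while keeping $X$ semidefinite. Section \ref{sec:formula} gives a family of matrices for which both conditions are automatic, and Section \ref{sec:points} chooses a member of that family for $G_n$. Section \ref{sec:round} proves the upper bound.

\subsection{Finding Structured Solutions via Point Configurations}\label{sec:formula}

Let $D$ be a symmetric $V\times V$ matrix with zero diagonal and positive off-diagonal entries. Define
\begin{equation}\label{eq:X}
X(D)_{ij,kl}=\frac{D_{il}+D_{jk}-D_{ik}-D_{jl}}{D_{il}+D_{jk}+D_{ik}+D_{jl}}.
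\end{equation}
The denominator is positive because $i\ne j$.

\begin{prop}\label{prop:formula}
The matrix $X(D)$ satisfies all linear constraints of \eqref{eq:sdp}, and its betweenness values are
\begin{equation}\label{eq:b}
b^k_{ij}=\frac{D_{ij}}{D_{ij}+D_{ik}+D_{jk}}\le\frac{D_{ij}}{D_{ik}}.
\end{equation}
If $D_{ij}=\|p_i-p_j\|^2$ for distinct points $p_i$ in Euclidean space, then also $X(D)\succeq0$.
\end{prop}

\begin{proof}
By inspection, $X(D)$ is symmetric, has unit diagonal, and changes sign when a pair is reversed. Also
\[
X(D)_{ik,jk}=\frac{D_{ik}+D_{jk}-D_{ij}}{D_{ik}+D_{jk}+D_{ij}},
\]
which gives \eqref{eq:b}. The three values \eqref{eq:b} of a triple sum to $1$.

Now let $D_{ij}=\|p_i-p_j\|^2$, and put $m_{ij}=p_i+p_j$. The numerator of \eqref{eq:X} equals $2\langle p_i-p_j,p_k-p_l\rangle$, and the denominator equals $D_{ij}+D_{kl}+\|m_{ij}-m_{kl}\|^2$. Hence
\[
X(D)_{ij,kl}=2\int_0^\infty\big\langle e^{-tD_{ij}}(p_i-p_j),\,e^{-tD_{kl}}(p_k-p_l)\big\rangle\;e^{-t\|m_{ij}-m_{kl}\|^2}\,dt.
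\]
For each $t$, the integrand is the entrywise product of a Gram matrix and a Gaussian kernel matrix. Both are positive semidefinite, and so is their product by Schur's theorem.
\end{proof}

\subsection{Choosing the Points}\label{sec:points}

By \eqref{eq:b}, an object at distance $r$ from an edge of bounded length adds only $O(1/r^2)$ to the cost of that edge. We therefore draw the paths of $G_n$ as straight segments.

Use one coordinate for each branch vertex and one for each isolated vertex. Place the $t$-th vertex of the path from $u$ to $v$ at $(N-t)e_u+te_v$, for $0\le t\le N$, and place an isolated vertex $z$ at $e_z$. These are distinct integer points. Let $D$ be their matrix of squared distances, so that $D_{ij}=2$ for every edge $ij$.

\begin{cm}\label{cm:sum}
Every non-isolated vertex $i$ satisfies $\sum_{k\ne i}2/D_{ik}<42$.
\end{cm}

\begin{proof}
Some coordinate $u$ of $p_i$ is at least $N/2$. Vertices whose $u$-coordinate is zero have $D_{ik}\ge N^2/4$, so together they contribute at most $8n/N^2\le16$. For each positive integer $a$, at most three vertices have $u$-coordinate $a$. These vertices contribute at most $6\big(1+2\sum_{r\ge1}r^{-2}\big)<26$ in total.
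\end{proof}

\begin{cm}\label{cm:opt}
$\OPT(G_n)=\Omega(N^3)$.
\end{cm}

\begin{proof}
Delete the isolated vertices, which does not increase the cost of any ordering. Consider a prefix with between $n_0/3$ and $2n_0/3$ vertices, and suppose that it cuts $c$ edges. Let $A$ be the prefix or its complement, chosen so that the set $S$ of branch vertices in $A$ has $|S|\le N/2$.

Each path with exactly one end in $S$ contains a cut edge, so $c\ge h|S|$. Each path that meets $A$ has an end in $S$ or contains a cut edge. A path has at most $2N$ vertices, so
\[
N^2/3\le|A|\le2N(3|S|+c)\le2N(3/h+1)c.
\]
Thus $c=\Omega(N)$, and there are $\Omega(N^2)$ such prefixes.
\end{proof}

\subsection{Rounding the SDP}\label{sec:round}

\begin{prop}\label{prop:round}
Let all lengths be $1$ and let $X$ be feasible. There is a random ordering $\pi$ with $\E|\pi(i)-\pi(j)|\le7\sqrt{n\,d_{ij}}$ for all $i\neq j$.
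\end{prop}

\begin{proof}
Sort the objects by $\langle g,\phi_i\rangle$, where $g$ is a standard Gaussian vector and the $\phi_i$ come from Lemma \ref{lm:geom}. Object $k$ falls between $i$ and $j$ with probability $\theta/\pi$, where $\theta$ is the angle between $\phi_i-\phi_k$ and $\phi_j-\phi_k$ \cite{GW95}. If $d_{ij}<d_{ik}$, then $\theta$ is acute and $\sin\theta\le\sqrt{d_{ij}/d_{ik}}$. So in every case the probability is at most $\sqrt{d_{ij}/d_{ik}}$.

List the objects by distance from $\phi_i$, starting with $i$. If $k$ is in position $r\ge2$, then $r\le12d_{ik}$ by Lemma \ref{lm:geom}(b). Since $d_{ij}\ge1$,
\[
\E|\pi(i)-\pi(j)|\le1+\sqrt{d_{ij}}\sum_{r=2}^n\sqrt{12/r}\le1+7(\sqrt n-1)\sqrt{d_{ij}}\le7\sqrt{n\,d_{ij}}.\qedhere
\]
\end{proof}

\subsection{The Integrality Gap}

\begin{proof}[Proof (of Theorem \ref{thm:main})]
The upper bound follows from Proposition \ref{prop:round}, because $\sqrt{d_{ij}}\le d_{ij}$. For the lower bound, the matrix $X(D)$ of Section \ref{sec:points} is feasible by Proposition \ref{prop:formula}. By \eqref{eq:b} and Claim \ref{cm:sum}, each of the $3N^2/2$ edges has $d_{ij}<43$. Hence $\SDP(G_n)\le65N^2$, and by Claim \ref{cm:opt} the ratio is $\Omega(N)=\Omega(\sqrt n)$.
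\end{proof}

\section{Consequences of the Construction}\label{sec:cors}

All lengths in this section are $1$. We first give two more applications to the basic SDP, and then turn to relaxations with triangle inequalities.

\subsection{Grids and Two-Layer Drawings}

The gap is already large on a familiar family of graphs.

\begin{cor}
On the $\sqrt n\times\sqrt n$ grid, $\OPT/\SDP=\Omega(\sqrt n/\log n)$.
\end{cor}

\begin{proof}
Use the usual drawing of the grid in $\mathbb Z^2$. By \eqref{eq:b}, every edge has $d_{ij}\le1+\sum_{k\ne i}1/D_{ik}=O(\log n)$. On the other hand, every set containing between a third and two thirds of the grid has $\Omega(\sqrt n)$ outgoing edges, so $\OPT=\Omega(n^{3/2})$.
\end{proof}

In \emph{two-layer crossing minimization} we order both sides of a bipartite graph so as to minimize the number of crossing edges. Disjoint edges $ij$ and $kl$, with $i$ and $k$ on the first side, cross when $y_{ik}y_{jl}=-1$. The basic relaxation \cite{BWZ10} minimizes $\sum(1-X_{ik,jl})/2$ over such pairs of edges, subject to the constraints of \eqref{eq:sdp} restricted to pairs within a side.

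\begin{cor}
This relaxation has integrality gap $\Omega(\sqrt n)$.
\end{cor}

\begin{proof}
Take $G_n$ with $n=n_0$. It is connected, and it is bipartite because $N$ is even. With $D$ as in Section \ref{sec:points},
\[
\frac{1-X(D)_{ik,jl}}2=\frac{D_{ij}+D_{kl}}{D_{ij}+D_{kl}+D_{il}+D_{jk}}\le\frac4{D_{il}}.
\]
So the relaxation has value $O(n)$ by Claim \ref{cm:sum}. Shahrokhi, S\'ykora, Sz\'ekely, and Vr\v{t}o \cite{SSSV01} show that a connected bipartite graph with two-layer crossing number $\chi$ has a linear arrangement of cost $O(\chi+\sum_v\deg(v)^2)$. Claim \ref{cm:opt} now gives $\chi=\Omega(n^{3/2})$.
\end{proof}

\subsection{Metrics Give Locally Realizable Solutions}

Call a set $P$ of unordered pairs \emph{small} if $|P|\le4$ or if its pairs involve at most four objects. Call $X$ \emph{locally realizable} if, for every small $P$, there is a random ordering with $\E[y_{ij}y_{kl}]=X_{ij,kl}$ whenever $\{i,j\},\{k,l\}\in P$.

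A locally realizable matrix satisfies the 3-cycle equations and all triangle inequalities. It also satisfies the Lov\'asz--Schrijver cuts of \cite{HR13}, which involve a triple and one further pair, and the four-object inequalities of \cite{GPW23}. Those papers also use variables for the first moments $\E y_{ij}$. These can be set to zero, since a random ordering can be reversed with probability $1/2$.

\begin{prop}\label{prop:local}
If $D$ is a metric, then $X(D)$ is locally realizable.
\end{prop}

\begin{proof}
Every metric on at most four points is a nonnegative combination of cut semimetrics \cite{DL97}. Scaling $D$ does not change $X(D)$. We may therefore assume that $D\le1/2$ entrywise, and that each set $Z$ of at most four objects carries random signs $\sigma_z$ with $\Pr[\sigma_z\ne\sigma_{z'}]=D_{zz'}$.

Fix a small $P$, and let $Q$ be the polytope of second-moment matrices, on the pairs of $P$, of random orderings. Take $Y\in Q$ and draw an ordering from a reversal-invariant distribution that realizes $Y$. Let $Z$ consist of the earlier object of each pair in $P$. Since $P$ is small, $|Z|\le4$. Draw the signs on $Z$, and give sign $+1$ to all other objects. Form a new ordering by listing the positive objects in their old order, followed by the negative objects in reverse order. For each pair in $P$ this multiplies $y_{ij}$ by $\sigma_z$, where $z\in\{i,j\}$ is the earlier object.

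In the old ordering, $(y_{ij},y_{kl})$ takes each of the values $(1,1)$ and $(-1,-1)$ with probability $(1+Y_{ij,kl})/4$, and each other value with probability $(1-Y_{ij,kl})/4$. Given the old ordering, $\E[\sigma_z\sigma_{z'}]=1-2D_{zz'}$. So the new second moments $Y'\in Q$ are
\begin{align*}
Y'_{ij,kl}&=\frac{1+Y_{ij,kl}}2\,(1-D_{ik}-D_{jl})-\frac{1-Y_{ij,kl}}2\,(1-D_{il}-D_{jk})\\
&=\Big(1-\frac{D_{il}+D_{jk}+D_{ik}+D_{jl}}2\Big)Y_{ij,kl}+\frac{D_{il}+D_{jk}-D_{ik}-D_{jl}}2.
\end{align*}
In each entry this map is a contraction with fixed point $X(D)_{ij,kl}$. Iterating it, and using that $Q$ is closed, shows that the restriction of $X(D)$ lies in $Q$.
\end{proof}

\subsection{The Betweenness Linear Program}

The \emph{betweenness LP} \cite{Ama09} has variables $b^k_{ij}=b^k_{ji}\ge0$ and the same objective as \eqref{eq:sdp}. Its constraints are the 3-cycle equations and, for distinct $i,j,k,l$,
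\begin{equation}\label{eq:tri}
b^k_{il}\le b^k_{ij}+b^k_{jl},\qquad b^k_{ij}+b^k_{jl}+b^k_{il}\le2.
\end{equation}

We compare it with spreading metrics. A metric $d$ is \emph{spreading} if $\sum_{j\in S}d_{ij}\ge(|S|^2-1)/4$ whenever $i\in S\subseteq V$. For every spreading metric,
\begin{equation}\label{eq:known}
\OPT\le\alpha\sum_{i<j}w_{ij}d_{ij}
\end{equation}
with $\alpha=O(\log n)$ \cite{RR04}. If $d$ is also a squared Euclidean distance, one may take $\alpha=O(\sqrt{\log n}\log\log n)$ \cite{CHKR10,FL07}.

\begin{lm}\label{lm:spread}
If $b$ is feasible for the betweenness LP, then $\frac32d$ is a spreading metric.
\end{lm}

\begin{proof}
The first inequality in \eqref{eq:tri}, together with $b^j_{il}\le1$, gives $d_{il}\le d_{ij}+d_{jl}$. Let $i\in S$ and $s=|S|\ge2$, and put $d_{ii}=0$. By the 3-cycle equations, the sum of $d$ over the pairs in $S$ is at least $\binom s2+\binom s3=\binom{s+1}3$. By the triangle inequality, it is at most $(s-1)\sum_{j\in S}d_{ij}$. Hence $\sum_{j\in S}d_{ij}\ge s(s+1)/6$.
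\end{proof}

\begin{thm}
The betweenness LP has integrality gap $\Theta(\log n)$ for MinLA.
\end{thm}

\begin{proof}
The upper bound follows from Lemma \ref{lm:spread} and \eqref{eq:known}. For the lower bound with $n$ even, let $D$ be the shortest-path metric of $H_n$. The values \eqref{eq:b} are feasible by Proposition \ref{prop:local}. Only $O(\sqrt n)$ vertices are within distance $\frac12\log_2n$ of a given vertex, so every edge has $d_{ij}=O(n/\log n)$. The LP value is thus $O(n^2/\log n)$, while $\OPT(H_n)\ge\sum_{r\le n/2}hr=\Omega(n^2)$. For odd $n$, add to $H_{n-1}$ an isolated vertex at distance $n$ from all others.
\end{proof}

\subsection{The Strengthened SDP}

The \emph{strengthened SDP} is \eqref{eq:sdp} with the additional requirement that $X$ be locally realizable. By Propositions \ref{prop:formula} and \ref{prop:local}, $X(D)$ is feasible for it whenever $D$ is both a metric and a squared Euclidean distance, that is, a metric of \emph{negative type}.

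These metrics also define the Goemans--Linial relaxation of uniform sparsest cut. That problem has capacities $c_{ab}\ge0$ on $N$ vertices and asks for $\min_Sc(\partial S)/(|S|(N-|S|))$, where $c(\partial S)$ is the capacity of the cut. The relaxation minimizes $\sum_{a<b}c_{ab}\delta_{ab}/\sum_{a<b}\delta_{ab}$ over nonzero semimetrics $\delta$ of negative type.

\begin{prop}\label{prop:transfer}
If the Goemans--Linial relaxation has ratio $\gamma\le N$ on a uniform sparsest cut instance with $N$ vertices, then the strengthened SDP has ratio $\Omega(\gamma)$ on a MinLA instance with $N^4+N$ objects.
\end{prop}

The proof is in Appendix \ref{app:transfer}. By \cite{OAI26}, there are instances with ratio $\Omega(\sqrt{\log N}/(\log\log N)^3)$ for infinitely many $N$.

\begin{thm}
For MinLA, the strengthened SDP has integrality gap $O(\sqrt{\log n}\log\log n)$. For infinitely many $n$, its gap is $\Omega(\sqrt{\log n}/(\log\log n)^3)$. The same lower bound holds for the relaxation of \cite{CHKR10,FL07}, which optimizes over spreading metrics of negative type.
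\end{thm}

\begin{proof}
For a feasible $X$, Lemmas \ref{lm:geom}(a) and \ref{lm:spread} show that $\frac32d$ is a spreading metric of negative type. This gives the upper bound by \eqref{eq:known}. It also shows that the spreading metric relaxation has value at most $3/2$ times that of the strengthened SDP. Both lower bounds now follow from Proposition \ref{prop:transfer}.
\end{proof}

The upper bound uses only \eqref{eq:sdp} and \eqref{eq:tri}. So the SDP and the betweenness LP together have a gap of smaller order than either has alone. The remaining local constraints can improve the worst case by at most a power of $\log\log n$, for infinitely many $n$.

\section{The Single-Row Facility Layout Problem}\label{sec:srflp}

With arbitrary lengths there is a trivial bound. If we sort the objects by length, then $i$ and $j$ end up at distance at most $n\max\{\ell_i,\ell_j\}$. So the constant term $\sum_{i<j} w_{ij}(\ell_i+\ell_j)/2$ of the objective is within a factor $2n$ of $\OPT$. In the worst case, the SDP improves on this factor by only about $\log^2n$.

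\begin{thm}\label{thm:srflp}
For the SRFLP, the integrality gap of the SDP is $\Omega(n/\log^2n)$ and $O(n\log\log n/\log^2n)$. The lower bound holds even when the pairs of positive weight form a tree of maximum degree three.
\end{thm}

We prove the lower bound here and the upper bound in Appendix \ref{app:upper}.

Let $H$ be the largest integer with $H^22^H\le n$, and put $K=2^H=\Omega(n/\log^2n)$. Start with the complete binary tree of height $H$. An edge has \emph{level} $s$ if it joins depths $s-1$ and $s$. Subdivide each edge of level $s$ into $L_s$ \emph{pieces} of weight $2^{-s}$, where
\[
L_s=H2^{H-s}\quad(s<H),\qquad L_H=1.
\]
This creates $1+(H-1)H2^H+2^H\le n$ objects, and we add isolated objects to reach $n$. The $K$ leaves have length $1$, and all other objects have a tiny length $\epsilon$.

\begin{cm}\label{cm:treeopt}
$\OPT\ge K/8$.
\end{cm}

\begin{proof}
In any layout the centers of the leaves are at least $1$ apart. So their distances, summed over ordered pairs, total at least $K(K^2-1)/3\ge K^3/4$. Bound each of these distances by the total laid-out length of the pieces on the tree path. A piece of level $s$ lies on the paths of at most $2K^22^{-s}$ ordered pairs. Hence the total is at most $2K^2$ times the cost of the layout.
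\end{proof}

\begin{cm}\label{cm:treesdp}
$\SDP\le17$ when $\epsilon$ is small enough.
\end{cm}

\begin{proof}
Use one coordinate for each edge of the binary tree. A node has coordinate $2^{-s}$ for each level-$s$ edge on its path to the root, and all its other coordinates are zero. Space the subdivision points evenly, and put the isolated objects at any further distinct points. Let $D$ be the matrix of squared distances and use $X(D)$.

Let $ij$ be a piece of a level-$s$ edge with lower end $v$, so that $D_{ij}=4^{-s}/L_s^2$. Let $k\notin\{i,j\}$ be a leaf whose lowest common ancestor with $v$ has depth $r\le s$. Then $r<H$, since $r=H$ would mean $k=v\in\{i,j\}$. The root path of $k$ contains an edge of level $r+1$ whose coordinate vanishes at $i$, so $D_{ik}\ge4^{-(r+1)}$. There are at most $2^{H-r}$ such leaves. By \eqref{eq:b},
\[
\sum_{\text{leaves }k\ne i,j}b^k_{ij}\le\frac{4^{-s}}{L_s^2}\sum_{r=0}^s2^{H-r}4^{r+1}\le\frac{8\cdot2^{H-s}}{L_s^2}.
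\]
The pieces of level $s$ have total weight $L_s$. These terms therefore contribute at most $8/H$ to the objective for each $s<H$, and at most $8$ for $s=H$. The half-lengths of the leaves contribute $1/2$, and all other terms tend to zero with $\epsilon$.
\end{proof}

The two claims give a ratio of at least $K/136$, which proves the lower bound in Theorem \ref{thm:srflp}.

\section{Conclusion and Open Questions}

We have determined the integrality gaps of the basic ordering SDP and of the betweenness LP for MinLA up to constant factors. For the basic SDP on the SRFLP, and for the strengthened SDP on MinLA, our bounds differ by powers of $\log\log n$.

One question is whether the factor $\log\log n$ in Theorem \ref{thm:srflp} can be removed. We expect that it can. It enters our proof only when sets of comparable total length are split into classes in Claim \ref{cm:chain}.

A second question concerns special graphs. The basic SDP has ratio $\Omega(\sqrt n/\log n)$ on grids. Does it have ratio $\Omega(\sqrt n)$ on some planar graphs, or on some unweighted trees?

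\appendix

\section{The Reduction from Sparsest Cut}\label{app:transfer}

\begin{proof}[Proof (of Proposition \ref{prop:transfer})]
Let $\delta$ be an optimal solution of the relaxation. Adding a small constant to all distances between distinct vertices makes $\delta$ a metric of negative type. This loses at most a factor $2$ in the ratio, and we again call the ratio $\gamma$. Let $x$ and $x'$ be independent uniform vertices, and let $\mu(S)=|S|/N$. After scaling $\delta$ and $c$,
\begin{equation}\label{eq:norm}
\E\,\delta_{xx'}=1,\qquad\sum_{a<b}c_{ab}\delta_{ab}\le1,\qquad c(\partial S)\ge2\gamma\mu(S)(1-\mu(S))\quad\text{for all }S.
\end{equation}
Replacing each $c_{ab}$ by $\min\{c_{ab},\gamma/2\}$ preserves \eqref{eq:norm}, so we assume $c_{ab}\le\gamma/2$.

We first show that small balls contain few vertices. Fix $a$, let $B=\{b:\delta_{ab}\le1/4\}$, and let $f(x)=\min_{b\in B}\delta_{xb}$. The triangle inequality gives $\E\,\delta_{ax}\ge1/2$, so $\E f(x)\ge1/4$. Integrating the cut condition over the level sets of $f$ gives
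\[
1\ge\sum_{u<v}c_{uv}|f(u)-f(v)|\ge\gamma\,\E|f(x)-f(x')|\ge2\gamma\mu(B)\,\E f(x).
\]
Hence $\mu(B)\le2/\gamma$.

The MinLA instance consists of the $N$ original vertices, with weights $c$, and $N^3$ leaves attached to each of them by edges of weight $\gamma/N^4$. Extend $\delta$ to the path metric $D$ in which every leaf is at distance $1/\gamma$ from its parent. Giving each leaf its own coordinate shows that $D$ is of negative type, so $X(D)$ is feasible.

For an original vertex $a$,
\[
\sum_{\text{leaves }k}\frac1{D_{ak}}=N^3\sum_b\frac1{\delta_{ab}+1/\gamma}\le N^4\big(\gamma\mu(B)+4\big)\le6N^4.
\]
Every pair of positive weight has the form $aj$ with $a$ original, and \eqref{eq:b} gives $d_{aj}\le N+6N^4D_{aj}$. The total weight is at most $\gamma N^2/4+\gamma\le N^3$, and $\sum_{i<j}w_{ij}D_{ij}\le2$. So the strengthened SDP has value at most $13N^4$.

Now take any ordering and a prefix that contains a fraction $\lambda\in[1/3,2/3]$ of the leaves. Let $S$ be the set of original vertices in it. If $\mu(S)\in[1/6,5/6]$, then $c(\partial S)\ge\gamma/6$. Otherwise, a fraction at least $|\lambda-\mu(S)|\ge1/6$ of the leaves are separated from their parents, and these edges weigh at least $\gamma/6$. There are at least $N^4/4$ such prefixes, so $\OPT\ge\gamma N^4/24$.
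\end{proof}

\section{The Upper Bound for the Single-Row Facility Layout Problem}\label{app:upper}

Let $n$ be large and put $T=\ln n$. Fix a feasible solution, and identify each object $i$ with the point $\phi_i$ of Lemma \ref{lm:geom}. We write $|ij|=\sqrt{d_{ij}}$. The words ``ball'' and ``distance'' refer to this Euclidean metric unless we say otherwise. Let $\rho$ be the shortest-path metric on $V$ with edge costs $d_{ij}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:rho}
|ij|^2/n\le\rho(i,j)\le d_{ij}.
\end{equation}

For $U\subseteq V$, write $\Lambda=\ell(U)$ and $\sigma=\Lambda^{1/2}n^{-1/4}$. Call $U$ \emph{fine} if each of its objects has length less than $\sigma^2$. By Lemma \ref{lm:geom}(b), if $U$ is fine then
\begin{equation}\label{eq:ball}
\ell(U\cap B)\le12t^2\quad\text{for every ball $B$ of radius }t\ge\sigma.
\end{equation}
Call a subset of $U$ \emph{large} if its length is at least $\Lambda/20$. Let $R=R(U)$ be the maximum of $\rho(A,A')=\min_{i\in A,j\in A'}\rho(i,j)$ over large $A,A'\subseteq U$. Put $\kappa(U)=\Lambda/R$.

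We will split fine sets at random, and $\kappa(U)$ will bound the loss in one split. The main step is to bound the sum of these losses, which we do by charging them to the $n-1$ edges of a minimum spanning tree.

\subsection{Finding Large Sets That Are Far Apart}

\begin{cm}\label{cm:far}
Suppose that no ball of radius $t$ centered in $U$ contains more than half of the length of $U$. Then $U$ has two large subsets at distance at least $t/(6\sqrt T)$.
\end{cm}

\begin{proof}
Draw $i,j\in U$ independently with probabilities proportional to length, so that $\Pr[|ij|>t]\ge1/2$. Let $x_i=\langle g,\phi_i\rangle$ for a standard Gaussian vector $g$. A standard normal variable exceeds $1/2$ in absolute value with probability more than $0.6$. Hence, with probability at least $1/8$ over $g$, we have $\Pr_{i,j}[|x_i-x_j|\ge t/2]\ge0.2$. With probability $1-o(1)$, all pairs satisfy $|x_i-x_j|\le3\sqrt T\,|ij|$. Fix $g$ with both properties.

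Let $\alpha$ be the least number for which $\{i\in U:x_i\le\alpha\}$ is large, and $\beta$ the greatest for which $\{i\in U:x_i\ge\beta\}$ is large. Then $x_i$ and $x_j$ both lie in $[\alpha,\beta]$ with probability more than $0.8$. So $\beta-\alpha\ge t/2$, and these two sets have the required distance.
\end{proof}

If $U$ is fine, then by \eqref{eq:ball} the claim applies with $t=\sqrt\Lambda/5$. So $U$ has large subsets $A_0$ and $A_1$ at distance at least $\sqrt\Lambda/(30\sqrt T)$. By \eqref{eq:rho},
\begin{equation}\label{eq:R}
R\ge\Lambda/(900nT).
\end{equation}

\subsection{Charging to a Minimum Spanning Tree}

\begin{cm}\label{cm:chain}
Let $U_1,\dots,U_q$ be fine sets with $q=O(T)$ and $\ell(U_{m+1})\le0.95\,\ell(U_m)$ for all $m<q$. Then $\sum_m\kappa(U_m)=O(n\ln T/T^2)$.
\end{cm}

\begin{proof}
Sets with $\kappa\le36n/T^3$ contribute $O(n/T^2)$ in total, and we discard them. Each remaining set $U$ has $R<\Lambda T^3/(36n)$. By Claim \ref{cm:far} and \eqref{eq:rho}, some ball $B(U)$ of radius $\sqrt\Lambda\,T^2$ contains more than half of its length. Split the remaining sets into $O(\ln T)$ classes so that, within a class, any two lengths differ by a factor of at least $T^8$.

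Fix a class and a Euclidean minimum spanning tree of $V$. We assign to each $U$ in the class a set $F(U)$ of $\Omega(\kappa(U)T^2)$ tree edges, so that these sets are disjoint. It follows that the class contributes $O(n/T^2)$, which proves the claim.

\emph{Centers.} Let $\tau=\sqrt\Lambda/T^2$. Call $i\in U\cap B(U)$ \emph{good} if both of the following hold:
\begin{enumerate}
\item[(i)] $\rho(i,A_0)\le R$ and $\rho(i,A_1)\le R$;
\item[(ii)] $i$ is more than $4\tau$ from the center of $B(U')$, for every $U'$ in the class with $\ell(U')<\Lambda$.
\end{enumerate}
By the definition of $R$, condition (i) fails on length less than $\Lambda/10$. By \eqref{eq:ball}, condition (ii) fails on length at most $192q\tau^2=o(\Lambda)$. So the good objects have total length at least $\Lambda/3$.

\emph{Edges.} Let $i$ be good. One of $A_0$ and $A_1$ is at distance more than $\tau$ from $i$. So there is a path of $d$-cost at most $R$ from $i$ to a point outside the ball of radius $\tau$ around $i$.

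Say that a pair $ab$ \emph{crosses} $t$ if $\min\{|ia|,|ib|\}\le t<\max\{|ia|,|ib|\}$. The values of $t$ crossed by $ab$ have measure at most $|ab|$. Each $t\in(0,\tau]$ is crossed by some step $ab$ of the path. The tree path from $a$ to $b$ then also contains an edge crossing $t$, and all of its edges have length at most $|ab|$. Let $e_i(t)$ be a shortest tree edge crossing $t$. Summing over the steps of the path gives
\[
\int_0^\tau|e_i(t)|\,dt\le\sum_{\text{steps }ab}|ab|^2\le R.
\]
Call $t\in[\sigma,\tau]$ \emph{useful} for $i$ if $|e_i(t)|\le10R/(Tt)$. In the measure $dt/t$, the values in $[\sigma,\tau]$ that are not useful have measure at most $T/10$, while $\ln(\tau/\sigma)\ge T/5$. So the useful values have measure at least $T/10$. Let $F(U)$ consist of the edges $e_i(t)$ with $i$ good and $t$ useful for $i$.

\emph{Counting.} We have shown that
\begin{equation}\label{eq:count}
\sum_{i\text{ good}}\ell_i\int_{t\text{ useful for }i}\frac{dt}t\ge\frac{\Lambda T}{30}.
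\end{equation}
Fix $e\in F(U)$ and consider the part of this sum with $e_i(t)=e$. Only values $t\le t_e:=10R/(T|e|)$ occur. Take an interval $[r,2r)$ with $r=2^m\sigma\le t_e$. If $e$ crosses some $t$ in it, then $i$ is within $2r$ of an end of $e$. By \eqref{eq:ball}, such objects $i$ have total length at most $96r^2$, and each contributes at most $\ell_i|e|/r$. Summing over $m\ge0$, the edge $e$ accounts for at most $192|e|t_e=1920R/T$. With \eqref{eq:count}, this gives $|F(U)|=\Omega(\Lambda T^2/R)$.

\emph{Disjointness.} An edge of $F(U)$ has length at most $10R/(T\sigma)\le\sqrt\Lambda\,T^2n^{-3/4}\le\tau$. So both of its ends are within $2\tau$ of a good object. Let $U'$ be a set of the class with length $\Lambda'\le\Lambda/T^8$. By (ii), the ends of edges in $F(U)$ are more than $2\tau$ from the center of $B(U')$. The ends of edges in $F(U')$ are within $2\sqrt{\Lambda'}\,T^2\le2\tau$ of that center. Hence $F(U)\cap F(U')=\emptyset$.
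\end{proof}

\subsection{Rounding}

\begin{proof}[Proof (of the upper bound in Theorem \ref{thm:srflp})]
Starting with $U=V$, split each set $U$ with $|U|\ge2$ into two parts, order the parts recursively, and concatenate them. If $U$ is not fine, split off a longest object. If $U$ is fine, take large sets $A,A'$ with $\rho(A,A')=R$, and split $U$ into $\{i\in U:\rho(i,A)<\theta\}$ and the rest. Here $\theta$ is uniform among the values in $(0,R)$ that separate no pair with $d_{ij}\le\Lambda/n^4$.

The excluded values have measure at most $\Lambda/n^2$, which is at most $R/2$ by \eqref{eq:R}. So a split of a fine set separates $i$ from $j$ with probability at most $2d_{ij}/R$. Each of the two parts misses a large set, and hence has length at most $0.95\Lambda$.

If $i$ and $j$ are separated when $U$ is split, their centers end up at most $\Lambda$ apart in the layout. If that set $U$ is not fine, then $i$ or $j$ has length at least $\Lambda/\sqrt n$, and so $\Lambda\le2\sqrt n\,d_{ij}$. Thus the centers are at most $2\sqrt n\,d_{ij}$ apart unless they are separated at a fine set with
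\[
2\sqrt n\,d_{ij}<\Lambda<n^4d_{ij}.
\]
In any run of the recursion, the fine sets that contain both objects and have length in this range satisfy the hypotheses of Claim \ref{cm:chain}. Summing over these sets, the expected distance between the two centers is at most
\[
2\sqrt n\,d_{ij}+2d_{ij}\,\E\sum_U\kappa(U)=O\Big(\frac{n\ln T}{T^2}\Big)d_{ij}.
\]
Multiplying by $w_{ij}$ and summing over all pairs completes the proof.
\end{proof}

\end{document}
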